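\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact security bounds of quantum seals from quantum repeating devices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best security that a quantum seal can give to an unknown $d$-dimensional pure state is determined, with all encodings and all attacks allowed. If the reader holds a system of dimension $D\geq d$ and extracts an optimal classical estimate, the best detecting probability is exactly $1-2d/[(d+1)D]$. Hence a single qubit can be sealed with a detecting probability arbitrarily close to $1$, instead of $1/3$, which settles a question raised by He. The complete tradeoff for partial reading is found for unrestricted $D$, and also for a reader who extracts a quantum system. For classical messages, the gap in the bounds of Kimmel and Kolkowitz is closed.
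\end{abstract}

\maketitle

\section{Introduction}

Suppose that Alice deposits some data with Bob. He should be able to read them on his own, but if she asks for the deposit back, she wants to find out whether he has done so. A protocol for this task is a quantum seal (QS) \cite{BP}. Its quality is described by the readability $\alpha$ of the data and the probability $\beta$ of detecting a reader. A dishonest Bob has to extract information from a carrier and hand the carrier on with little damage. This is also the job of a quantum repeating device \cite{GP}. The optimal devices are known for several fixed ensembles, including an unknown pure state \cite{Ban}, several copies of a qubit \cite{BD,MF} and a maximally entangled state \cite{Sac}. The QS problem has a second layer, since Alice also optimizes the encoding and may keep a part of the encoded system.

For classical data much is known. Perfectly readable seals are insecure \cite{BDM}, and a seal of one bit obeys $\beta\leq1/2$ and $\alpha+\beta\leq9/8$ \cite{He05}. Chau found the exact tradeoff, first for a bit \cite{Chau06} and then for any number of messages \cite{Chau07}, when Alice never accuses an honest Bob. Kimmel and Kolkowitz \cite{KK} later allowed her to use the minimum-error test between an intact and a broken seal. They gave an upper bound, and a lower bound for a single bit, and left the optimal value open.

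For quantum data the situation is less clear. Protocols were proposed in Refs.~\cite{Chau03,SS}. (The security argument of the former was withdrawn in Ref.~\cite{Chau06}.) He \cite{He09} identified $\alpha$ and $1-\beta$ with the estimation and transmission fidelities of a repeating device, and deduced that
\begin{equation}
\beta\leq1-2/(d+1) \label{he}
\end{equation}
when an unknown state is sealed in a $d$-dimensional carrier. For a qubit this is $\beta\leq1/3$, which suggests that a qubit is harder to seal than a bit. Two questions were left there. Can an encoding into a larger space force the reader to cause more disturbance? And what is the relation between $\alpha$ and $\beta$ for quantum data? To our knowledge neither has been answered.

Here we answer both questions, as well as that of Ref.~\cite{KK}. Sec.~II shows how a repeating device acting on the output of Alice's decoder becomes an attack on an arbitrary seal. Sec.~III applies this to classical messages. Sec.~IV contains the main results, Eqs.~(\ref{full}), (\ref{partial}) and (\ref{quantum}), on quantum data. Each bound is proven in two steps: an attack that works against every seal, and a seal (or a sequence of seals) against which no attack does better.

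\section{From quantum repeating devices to quantum seals}

\subsection{Two quantum repeating devices}

We first recall two known devices. For an integer $N\geq2$ and $0\leq g\leq1$, put
\begin{equation}
a=\sqrt{\frac{1-g}{N}},\qquad b=b_N(g)=\sqrt{g+a^2}-a. \label{ab}
\end{equation}
Then $Na^2+2ab+b^2=1$, and $b_N(g)$ increases from $0$ to $1$ with $g$.

The first device \cite{Ban} acts on an $N$-dimensional system with the Kraus operators $L_k=aI+b\ket k\bra k$. For the input $\ket y$ it gives the outcome $k$ with probability $g\delta_{ky}+(1-g)/N$. The state passed on is
\begin{equation}
\sum_kL_k\rho L_k=(1-b^2)\rho+b^2\sum_y\ket y\bra y\rho\ket y\bra y. \label{dev1}
\end{equation}

The second is the asymmetric cloner \cite{Cerf} of a $d$-dimensional system. Take $N=d^2$ in Eq.~(\ref{ab}), let $\ket\Omega=\sum_l\ket{ll}/\sqrt d$, and apply the isometry
\[
\ket\xi\mapsto da\ket\xi_1\ket\Omega_{23}+b\ket\xi_2\ket\Omega_{13}.
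\]
The user passes on system 1 and keeps system 2. Their states are, respectively,
\begin{equation}
(1-b^2)\rho+b^2I/d,\qquad g\rho+(1-g)I/d. \label{dev2}
\end{equation}

\subsection{Model of quantum seals}

We follow the model of Ref.~\cite{He09}. Alice encodes her data in a pure state of a finite-dimensional system $\Phi\otimes\Psi$. (Any randomness she uses can be purified into $\Phi$.) She keeps $\Phi$, gives $\Psi$ to Bob, and announces a decoding channel $\mathcal R$ from $\Psi$ to an output register $O$. We write $D=\dim\Psi$ and consider three tasks.

(i) The data are one of $N$ equiprobable messages, and $\alpha$ is the probability that $\mathcal R$ outputs the right one.

(ii) The data are one copy of a Haar-random state $\ket\psi\in\mathbb C^d$, $d\geq2$, unknown to Alice and encoded by an isometry $V$. The decoder is a positive operator-valued measure (POVM) whose outcome $y$ names an estimate $\ket{\phi_y}$, and $\alpha$ is the mean of $|\av{\psi|\phi_y}|^2$. This is the task of Ref.~\cite{He09}.

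(iii) The data are as in (ii), but $O$ is a $d$-dimensional quantum system, and $\alpha$ is its mean fidelity with $\ket\psi$.

An attack is any quantum operation on $\Psi$ that leaves Bob with an output of the required type and a system $\Psi$ to return. Let $G$ be the quality of his output, defined in the same way as $\alpha$. A blind guess has quality $\alpha_0=1/N$ in (i) and $\alpha_0=1/d$ otherwise. We assume $\alpha>\alpha_0$ and call
\begin{equation}
g=(G-\alpha_0)/(\alpha-\alpha_0)
\end{equation}
the gain of the attack. The announced decoding has $g=1$. The optimal security is
\begin{equation}
\beta^*=\sup_{\substack{\text{seals with}\\ \text{readability }\alpha}}\ \inf_{\substack{\text{attacks with}\\ \text{gain}\,\geq\,g}}\beta. \label{minimax}
\end{equation}

It remains to specify Alice's test for quantum data. Let $K_j$ be the Kraus operators of the attack as a channel on $\Psi$, and let $A_j=V^\dagger(I\otimes K_j)V$. Sums over $j$ may stand for integrals. Write $\mathring A=A-(\tr A)I/d$ for the traceless part of $A$. For $0\leq s\leq1$ we define
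\begin{eqnarray}
Q(A)&=&|\tr A/d|^2+s\,\tr(\mathring A^\dagger\mathring A)/d,\nonumber\\
F&=&1-\beta=\sum_jQ(A_j). \label{Q}
\end{eqnarray}
This covers three tests. By the identity
\begin{equation}
\int\bra\psi A\ket\psi\bra\psi B\ket\psi\,d\psi=\frac{\tr A\tr B+\tr AB}{d(d+1)}, \label{haar}
\end{equation}
$s=1/(d+1)$ gives the mean fidelity with the initial state $V\ket\psi$. This \textit{state test} is the one used in Eq.~(\ref{he}). The value $s=0$ gives the entanglement fidelity. The value $s=1$ gives $\sum_j\tr(A_j^\dagger A_j)/d$, the probability of passing the projection $VV^\dagger$. This \textit{code test} needs no knowledge of $\ket\psi$. It is the strongest such test that never accuses an honest Bob, because a POVM element that accepts every $V\ket\psi$ with certainty is at least $VV^\dagger$. Our results hold for all $s\in[0,1]$.

\subsection{Reduction}

When Alice keeps $\Phi$, Bob cannot apply a repeating device to the data themselves. But he can always apply one to $O$. Let $J$ be a Stinespring isometry of $\mathcal R$, from $\Psi$ to $O$ and an ancilla. Bob applies $J$, runs the device on $O$, and then applies the channel
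\begin{equation}
\mathcal T(\omega)=J^\dagger\omega J+\tr[(I-JJ^\dagger)\omega]\,\tau,
\end{equation}
where $\tau$ is any fixed state. Note that $\mathcal T$ undoes $J$. This is the familiar step of uncomputing a measurement \cite{Aar}, and we call the result the \textit{lifted} device.

For quantum data, let $\mathcal N(\rho)=\mathcal R(\tr_\Phi V\rho V^\dagger)$ be the channel from the data to $O$. If the device has the Kraus operators $L_j$, those of the lifted device include $J^\dagger(L_j\otimes I)J=\mathcal R^\dagger(L_j)$. As $Q\geq0$, we get
\begin{equation}
F\geq\sum_jQ(\mathcal N^\dagger(L_j)). \label{lift}
\end{equation}

Conversely, given $\mathcal N$, Alice can take $V$ to be a Stinespring isometry of $\mathcal N$, hand over $\Psi=O$ and keep the whole environment. For this \textit{standard seal} of $\mathcal N$, every attack satisfies
\begin{equation}
A_j=\mathcal N^\dagger(K_j). \label{standard}
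\end{equation}
So it is the most secure of all seals with the same $\mathcal N$. It is the analog for quantum data of Chau's most stringent seal \cite{Chau07}.

\section{Optimal seals for classical information}

In task (i), let $\ket{\psi_m}$ be the sealed state of the message $m$. If Alice projects onto $\ket{\psi_m}$, Chau's result \cite{Chau07} can be written as
\begin{equation}
\beta^*=(1-1/N)(1-r^2)\,b_N(g)^2, \label{chau}
\end{equation}
where $\alpha=r+(1-r)/N$. With the minimum-error test she tells an intact seal from a broken one with probability $p_{\rm dist}=(1+\Delta)/2$. Here $\Delta$ is the trace distance between the states of $\Phi\otimes\Psi$ before and after the attack, averaged over $m$. For $g=1$, Ref.~\cite{KK} showed that Bob can keep $\Delta\leq\sqrt{1-\alpha}+(1-\alpha)/2$.

Define $\Delta^*$ as in Eq.~(\ref{minimax}). We show that for all $N$, $\alpha$ and $g\in[0,1]$,
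\begin{equation}
\Delta^*=\lambda_N(\alpha)\,b_N(g)^2, \label{classical}
\end{equation}
where, with $\nu=(N-2)/(N-1)$,
\[
\lambda_N(p)=\tfrac12\Big[\nu(1-p)+\sqrt{\nu^2(1-p)^2+4p(1-p)}\Big].
\]

Consider any seal, and let Bob use the lift of the device (\ref{dev1}), which has gain $g$. Fix $m$ and let $q_y$ be the distribution of the announced outcome. After $J$ the state is $\sum_y\sqrt{q_y}\ket{e_y}$, where the $\ket{e_y}$ are orthonormal and $O$ has the value $y$ in $\ket{e_y}$. The device subtracts $b^2X$ from its density matrix, with
\[
X_{yy'}=\sqrt{q_yq_{y'}}-q_y\delta_{yy'}.
\]
The matrix $X$ is traceless and has at most one positive eigenvalue, so $\frac12\|X\|_1$ equals its largest eigenvalue $\lambda$. If $\lambda>0$, the eigenvector is $u_y\propto\sqrt{q_y}/(\lambda+q_y)$. Setting $p=q_m$ and using the concavity of $q/(\lambda+q)$, we find
\[
1=\sum_y\frac{q_y}{\lambda+q_y}\leq\frac p{\lambda+p}+\frac{1-p}{\lambda+(1-p)/(N-1)}.
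\]
This is equivalent to $\lambda\leq\lambda_N(p)$, with equality when all wrong outcomes are equally likely. The channel $\mathcal T$ cannot increase the trace distance. Moreover $\lambda_N$ is concave, since the quadratic under the root is concave. Averaging over $m$ therefore gives $\Delta\leq\lambda_N(\alpha)b^2$.

For the converse we may assume $\alpha<1$. Take Chau's seal $\ket{\psi_m}=\sum_y\sqrt{q_y}\ket y\ket y$, with $q_m=\alpha$ and all other $q_y$ equal. Consider any attack, and denote its actual gain by $g$. This loses nothing because $b_N$ is increasing. Let $W(k|y)$ be the probability of the guess $k$ for the input $\ket y$, and let $t=\sum_yW(y|y)/N$. From $G=\alpha t+(1-\alpha)(1-t)/(N-1)$ we get $t=(a+b)^2$ and $1-t=(N-1)a^2$. Put $B_{yy'}=\sum_k\sqrt{W(k|y)W(k|y')}$. Separating the terms with $y=k$ and using the triangle and Cauchy-Schwarz inequalities,
\begin{eqnarray*}
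\sum_{y,y'}B_{yy'}&=&\sum_k\Big(\sum_y\sqrt{W(k|y)}\Big)^2\\
&\leq&N\big[\sqrt t+\sqrt{(N-1)(1-t)}\big]^2\\
&=&N+N(N-1)(1-b^2).
\end{eqnarray*}
Since $B_{yy}=1$, the mean of $1-B_{yy'}$ over $y\neq y'$ is at least $b^2$.

Now let Alice project onto $\sum_yu_y\ket y\ket y$, with $u$ the normalized eigenvector above, and put $\gamma_y=u_y\sqrt{q_y}\geq0$. Then $\sum_{y\neq y'}\gamma_y\gamma_{y'}=\lambda_N(\alpha)$. The intact state passes with probability $(\sum_y\gamma_y)^2$. The attacked state passes with probability
\[
\sum_j\Big|\sum_y\gamma_y\bra yK_j\ket y\Big|^2\leq\sum_{y,y'}\gamma_y\gamma_{y'}B_{yy'},
\]
by Cauchy-Schwarz over the $j$ that lead to the same guess. So the trace distance is at least $\sum_{y\neq y'}\gamma_y\gamma_{y'}(1-B_{yy'})$. By symmetry, the average of $\gamma_y\gamma_{y'}$ over $m$ is the same for all $y\neq y'$. Hence $\Delta\geq\lambda_N(\alpha)b^2$, and Eq.~(\ref{classical}) is proven.

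For $g=1$ the optimal value of $p_{\rm dist}$ is thus $[1+\lambda_N(\alpha)]/2$. For a bit, $\lambda_2=\sqrt{\alpha(1-\alpha)}$ is Aaronson's bound for two-outcome measurements \cite{Aar}. (It is also the trace distance in the qubit example of Ref.~\cite{KK}, although a smaller value is quoted there.) As $N\to\infty$, $\lambda_N(1-\epsilon)$ increases to $\epsilon/2+\sqrt{\epsilon(1-3\epsilon/4)}$; compare the sharp single-outcome gentle measurement bounds of Ref.~\cite{RLD}. In particular, the upper bound of Ref.~\cite{KK} cannot be reached for any $\alpha<1$.

\section{Optimal seals for quantum data}

\subsection{Full reading}

We turn to task (ii), and write $\phi=\ket\phi\bra\phi$ for pure states. Any way of reading induces a POVM $\{M_j\}$ on the data, with estimates $\chi_j$. By Eq.~(\ref{haar}),
\begin{equation}
G=\frac1d+\frac1{d(d+1)}\sum_j\tr(\chi_j\mathring M_j). \label{G}
\end{equation}
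The sum is at most $(1-1/d)\sum_j\tr M_j=d-1$. So the usual limit $2/(d+1)$ \cite{BM} holds whatever Alice announces, contrary to a possibility mentioned in Ref.~\cite{He09}. We can therefore write
\begin{equation}
\alpha=\frac1d+\eta\,\frac{d-1}{d(d+1)},\qquad\sigma=s(d-1)\eta^2, \label{eta}
\end{equation}
with $0<\eta\leq1$ and $0\leq\sigma\leq d-1$. The POVM $\{E_y\}$ induced by the announced decoding obeys
\begin{equation}
\sum_y\tr E_y=d,\qquad\sum_y\tr(\phi_y\mathring E_y)=\eta(d-1). \label{sums}
\end{equation}

\textit{For $g=1$, the optimal security among seals with a given $D\geq d$ is attained and equals}
\begin{equation}
\beta^*=1-\frac{1+\sigma}{D}. \label{full}
\end{equation}

To prove this, note that $\tr(\chi-I/d)^2=(d-1)/d$ for any pure state $\chi$. Cauchy-Schwarz then gives
\begin{equation}
Q(A)\geq|\tr A/d|^2+s\,|\tr(\chi\mathring A)|^2/(d-1). \label{cs}
\end{equation}
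Given any seal, Bob splits the announced POVM into rank-one elements $v_y\ket{e_y}\bra{e_y}$, with unit vectors $\ket{e_y}$ and $v_y>0$. Each element inherits the estimate of its parent. This preserves Eq.~(\ref{sums}), and $\sum_yv_y=D$. He measures with $K_y=\sqrt{v_y}\ket{e_y}\bra{e_y}$, so that $g=1$ and $A_y=E_y/\sqrt{v_y}$. By Eq.~(\ref{cs}) and Cauchy-Schwarz,
\[
F\geq\sum_y\frac1{v_y}\left[\Big(\frac{\tr E_y}d\Big)^2+\frac{s[\tr(\phi_y\mathring E_y)]^2}{d-1}\right]\geq\frac{1+\sigma}D.
\]

For the converse, choose $D$ states $\phi_y$ and weights $w_y>0$ with $\sum_yw_y\phi_y=I/d$. Let Alice use the standard seal of the measurement
\begin{equation}
E_y=w_y[I+\eta(d\phi_y-I)]. \label{frame}
\end{equation}
Explicitly, $V\ket\psi=\sum_y(\sqrt{E_y}\ket\psi\otimes\ket y)_\Phi\otimes\ket y_\Psi$. Its readability is given by Eq.~(\ref{eta}). Define
\begin{equation}
x(\chi,\phi)=\frac{d\tr(\chi\phi)-1}{d-1}\in\Big[-\frac1{d-1},1\Big].
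\end{equation}
For an attack with Kraus operators $K_j$ and estimates $\chi_j$, put $\kappa_{jy}=\bra yK_j\ket y$ and $W(j|y)=\|K_j\ket y\|^2\geq|\kappa_{jy}|^2$. Then $M_j=\sum_yW(j|y)E_y$, and $A_j=\sum_y\kappa_{jy}E_y$ by Eq.~(\ref{standard}). It follows that
\begin{eqnarray}
g&=&\sum_{j,y}w_yW(j|y)\,x(\chi_j,\phi_y),\label{gain}\\
Q(A_j)&=&\sum_{y,y'}w_yw_{y'}\bar\kappa_{jy}\kappa_{jy'}\,k(\phi_y,\phi_{y'}),\label{kernel}
\end{eqnarray}
where $k(\phi,\phi')=1+\sigma x(\phi,\phi')\geq0$.

Now take $w_y=1/D$ and
\[
\ket{\phi_y}=\frac1{\sqrt d}\sum_{l=0}^{d-1}e^{2\pi iyl/D}\ket l,\qquad y=0,\dots,D-1.
\]
These states are distinct, and their mean is $I/d$ because $D\geq d$. By Eq.~(\ref{gain}), $g=1$ requires $\chi_j=\phi_y$ whenever $W(j|y)>0$. So for each $j$ at most one $\kappa_{jy}$ is nonzero. Eq.~(\ref{kernel}) then gives $F\leq(1+\sigma)\sum_yw_y^2=(1+\sigma)/D$, which proves Eq.~(\ref{full}).

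At the highest readability $\alpha=2/(d+1)$, the result is
\begin{equation}
\beta^*=\begin{cases}1-\dfrac{2d}{(d+1)D}&\text{(state test)},\\[2mm]1-d/D&\text{(code test)}.\end{cases}
\end{equation}
Eq.~(\ref{he}) is the case $D=d$ of the first line. As an example, a qubit can be sealed by
\[
\ket\psi\mapsto\sqrt{2/D}\sum_y\av{\phi_y|\psi}\ket y_\Phi\ket y_\Psi.
\]
The state test detects full reading with probability at least $1-4/(3D)$. For $D=3$ this is already $5/9$, above the limit $1/2$ for a classical bit. If $\Psi$ consists of $n$ qubits, the code test misses full reading with probability at most $2^{1-n}$. If Bob does nothing, Alice recovers $\ket\psi$ exactly by inverting $V$. This realizes the mechanism asked for in Ref.~\cite{He09}: every value of $y$ calls for a different estimate, so Bob has to learn all of $y$.

\subsection{Partial reading}

Eq.~(\ref{full}) would be of little use if Bob could escape by accepting a slightly worse estimate. We therefore determine the whole tradeoff, now with $D$ unrestricted.

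Let $\av\cdot$ denote the mean of a function of $x=x(\chi,\phi)$ over a Haar-random $\phi$. The overlap $t=\tr(\chi\phi)$ has the density $(d-1)(1-t)^{d-2}$, so $\av x=0$ and $\av{x^2}=1/(d^2-1)$. For $z>1$ put $\mu_i=\av{x^i/(z-x)}$. Then $\mu_1=z\mu_0-1$ and $\mu_2=z\mu_1$, so $\mu_0$, $\mu_1$ and $\mu_2$ are all positive. Let
\begin{equation}
\Lambda(z)=\frac{\mu_0+\sigma\mu_2+\sqrt{(\mu_0-\sigma\mu_2)^2+4\sigma\mu_1^2}}2.
\end{equation}

\textit{For $0<g<1$, the optimal security over seals of all finite dimensions is}
\begin{equation}
\beta^*=1-\Xi(g),\qquad\Xi(g)=\inf_{z>1}\,(z-g)\Lambda(z). \label{partial}
\end{equation}

Both halves of the proof use the same function. Fix $z>1$, and let $c$ be the nonnegative root of
\begin{equation}
\mu_1c^2+(\mu_0-\sigma\mu_2)c-\sigma\mu_1=0, \label{c}
\end{equation}
so that $\Lambda=\mu_0+c\mu_1$. Define
\begin{equation}
f(x)=\frac{1+cx}{z-x}.
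\end{equation}
From Eq.~(\ref{c}) we have $\av f=\Lambda$ and $\sigma\av{xf}=c\Lambda$. Hence, for every $x'$,
\begin{equation}
\av f+\sigma\av{xf}\,x'=\Lambda\,(z-x')f(x'). \label{eigen}
\end{equation}
We also need $f>0$ on the whole range of $x$. If $\sigma=0$, then $c=0$ and this is clear. Otherwise the left side of Eq.~(\ref{c}) is negative at $c=0$, while at $c=\sigma$ it equals $\sigma\av{(1-x)(1+\sigma x)/(z-x)}>0$. So $c<\sigma\leq d-1$, which gives $1+cx>0$.

Finally, every continuous function $h$ satisfies
\begin{equation}
\int h(x(\chi,\phi))\,(\phi-I/d)\,d\phi=\av{xh}\,(\chi-I/d). \label{twirl}
\end{equation}
Indeed, the left side is traceless and commutes with all unitaries that fix $\chi$. It is thus a multiple of $\chi-I/d$, and its trace against $\chi$ fixes the factor.

\textit{The attack.} Against any seal, Bob lifts the device with the Kraus operators
\[
L_\chi=\av{f^2}^{-1/2}\sum_yf(x(\chi,\phi_y))\ket y\bra y,
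\]
which obey $\int L_\chi^2\,d\chi=I$. He takes the outcome $\chi$ as his estimate. By Eqs.~(\ref{G}), (\ref{sums}) and (\ref{twirl}) with $h=f^2$, his gain is $g_z=\av{xf^2}/\av{f^2}$. For $A_\chi=\mathcal N^\dagger(L_\chi)$, Eqs.~(\ref{sums}) and (\ref{twirl}) with $h=f$ give
\begin{eqnarray*}
\int(\tr A_\chi/d)\,d\chi&=&\av f/\av{f^2}^{1/2},\\
\int\tr(\chi\mathring A_\chi)\,d\chi&=&\eta(d-1)\av{xf}/\av{f^2}^{1/2}.
\end{eqnarray*}
Using Eqs.~(\ref{lift}), (\ref{cs}) and Jensen's inequality, we obtain
\begin{equation}
F\geq\frac{\av f^2+\sigma\av{xf}^2}{\av{f^2}}=(z-g_z)\Lambda(z). \label{attack}
\end{equation}
The equality follows on multiplying Eq.~(\ref{eigen}) by $f(x')$ and averaging.

If $g_z=g$ for some $z$, then $F\geq\Xi(g)$ as required. Suppose not. The gain $g_z$ is continuous in $z$. As $z\to\infty$ we have $z\mu_0\to1$, $z\mu_1\to0$ and $z\sigma\mu_2\to\sigma/(d^2-1)<1$. So $c\to0$, $zf\to1$ uniformly, and $g_z\to0$. Hence $g_z<g$ for all $z>1$. Bob then runs the above attack with probability $(1-g)/(1-g_z)$, and the announced decoding otherwise. His gain is $g$, and
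\[
F\geq(1-g)\Lambda(z)\geq\frac{1-g}{z-g}\,\Xi(g).
\]
Letting $z\to1$, we find $\beta^*\leq1-\Xi(g)$ in this case too.

\textit{The seals.} In Eq.~(\ref{frame}), let $\{w_y,\phi_y\}$ be a weighted $n$-design, i.e., $\sum_yw_y\phi_y^{\otimes n}=\int\phi^{\otimes n}d\phi$. By Carath\'eodory's theorem, one exists with $D\leq\binom{n+d-1}n^2$. From Eqs.~(\ref{twirl}) and (\ref{eigen}),
\[
\int k(\phi',\phi)f(x(\chi,\phi))\,d\phi=\Lambda\,(z-x')f(x'),
\]
where $x'=x(\chi,\phi')$. The right side is bounded below by a positive constant. The design reproduces such an integral exactly when $f$ is replaced by a polynomial of degree less than $n$, and $f$ is a uniform limit of polynomials. So for any $\delta>0$ and all large $n$,
\begin{equation}
\sum_{y'}w_{y'}k(\phi_y,\phi_{y'})f_{y'}\leq(1+\delta)\Lambda\,(z-x_y)f_y \label{schur}
\end{equation}
holds for all $y$ and all $\chi$, where $x_y=x(\chi,\phi_y)$ and $f_y=f(x_y)$.

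Now consider any attack of gain at least $g$. We bound Eq.~(\ref{kernel}) by Schur's test. Take $\chi=\chi_j$ and insert
\[
2|\kappa_{jy}\kappa_{jy'}|\leq|\kappa_{jy}|^2\frac{f_{y'}}{f_y}+|\kappa_{jy'}|^2\frac{f_y}{f_{y'}}.
\]
Since $k$ is symmetric and nonnegative, Eq.~(\ref{schur}) gives
\[
Q(A_j)\leq(1+\delta)\Lambda\sum_yw_yW(j|y)[z-x(\chi_j,\phi_y)].
\]
Summing over $j$ and using Eq.~(\ref{gain}), we get
\begin{equation}
F\leq(1+\delta)(z-g)\Lambda(z).
\end{equation}
As $z>1$ and $\delta>0$ are arbitrary, Eq.~(\ref{partial}) is proven. The seals do not depend on $g$ or $s$, so a single sequence of seals approaches the whole curve for all the tests.

For a qubit, $x$ is uniform on $[-1,1]$ and $\mu_0=\frac12\ln[(z+1)/(z-1)]$. The choice $z=1+\epsilon/\ln(1/\epsilon)$ shows that, as $\epsilon\to0$,
\begin{equation}
\Xi(1-\epsilon)\leq\Big[\frac{1+\sigma}2+o(1)\Big]\,\epsilon\ln\frac1\epsilon.
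\end{equation}
Thus nearly full reading can be detected almost surely. For example, with $\alpha=2/3$, the code test and $g=0.9$, inserting $z=1.05$ gives $\beta^*>0.62$.

For $d\geq3$ we may let $z\to1$, where $\mu_0=(d-1)^2/[d(d-2)]$ and $\mu_2=1/[d(d-2)]$. Since $\mu_1^2\leq\mu_0\mu_2$, we have $\Lambda\leq\mu_0+\sigma\mu_2$, and so
\begin{equation}
1-g\leq\Xi(g)\leq\frac{d-1}{d-2}\,(1-g).
\end{equation}
The lower bound comes from simply reading the seal with probability $g$. For large $d$, therefore, no attack on the best seals does much better than this trivial one.

\subsection{Reading into a quantum system}

It matters greatly whether Bob needs a description of the state or a system that carries it. In task (iii), write $\alpha=r+(1-r)/d$ with $0<r\leq1$.

\textit{For $0\leq g\leq1$, the optimal security over seals of all finite dimensions is attained with $D=d$ and equals}
\begin{equation}
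\beta^*=(1-1/d^2)(1-sr^2)\,b_{d^2}(g)^2. \label{quantum}
\end{equation}

Recall that a channel on $\mathbb C^d$ with Kraus operators $C_i$ has the entanglement fidelity $e=\sum_i|\tr C_i/d|^2$. Its trace as a linear map is $d^2e$, and its mean fidelity is $(de+1)/(d+1)$ \cite{HHH}. Thus $\mathcal N$ has $e=r+(1-r)/d^2$. Let $U_0=I,U_1,\dots,U_{d^2-1}$ be an orthogonal basis of unitaries. As $\mathcal N^\dagger(I)=I$, we have
\begin{equation}
\sum_{p\neq0}\tr[U_p^\dagger\mathcal N^\dagger(U_p)]/d=(d^2-1)r. \label{trace}
\end{equation}

Against any seal, Bob lifts the cloner (\ref{dev2}), which has gain $g$. The channel it passes on has the Kraus operators $\sqrt{1-b^2}\,I$ and $bU_p/d$. For $p\neq0$, Cauchy-Schwarz gives $Q(A)\geq s|\tr(U_p^\dagger A)/d|^2$. From Eqs.~(\ref{lift}) and (\ref{trace}) we then get
\[
F\geq1-b^2+\frac{b^2}{d^2}\,[1+s(d^2-1)r^2].
\]
So $\beta^*$ is at most the right side of Eq.~(\ref{quantum}).

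Conversely, let Alice use the standard seal of $\mathcal N(\rho)=r\rho+(1-r)I/d$. An attack is now a channel from $O$ to two systems, one returned and one kept. Let $e$ and $e'$ be the entanglement fidelities of the two marginal channels. Eq.~(\ref{standard}) gives $A_j=(\tr K_j)I/d+r\mathring K_j$, and hence
\begin{equation}
\beta=(1-sr^2)(1-e). \label{betae}
\end{equation}
Also $G=r(de'+1)/(d+1)+(1-r)/d$, so an attack with actual gain $g$ has $e'=g+(1-g)/d^2$.

What remains is the known optimality of the asymmetric cloner \cite{Cerf,FFC}, which can be seen as follows. The numbers $e=\cos^2\theta$ and $e'=\cos^2\theta'$, with $\theta,\theta'\in[0,\pi/2]$, are the expectation values of two projectors in the Choi state of the attack. Each projects the reference and one output onto $\ket\Omega$, so their product has norm $1/d$. After purifying the Choi state, the triangle inequality for angles gives $\theta\geq\arccos(1/d)-\theta'\geq0$. Taking sines yields $1-e\geq(1-1/d^2)\,b_{d^2}(g)^2$. Together with Eq.~(\ref{betae}) and the monotonicity of $b_{d^2}$, this proves Eq.~(\ref{quantum}).

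For the code test, Eq.~(\ref{quantum}) is Eq.~(\ref{chau}) with $N=d^2$. In task (iii), a $d$-dimensional state is therefore exactly as secure as a classical message with $d^2$ values and the same $r$. Enlarging the carrier brings nothing, and the code test becomes useless as $\alpha\to1$. In particular, the near-certain detection found in Secs.~IV~A and IV~B applies only to readers who want a classical description.

\section{Summary}

We have shown that any quantum repeating device acting on the output of the announced decoder lifts to an attack on the seal, and that Alice can confine Bob to such attacks. This leads to exact security bounds. For an unknown state read into a classical estimate, they are Eq.~(\ref{full}) for full reading with a given carrier dimension, and Eq.~(\ref{partial}) for partial reading with unrestricted dimension. Consequently, the limit $1/3$ for a qubit is a feature of two-dimensional carriers only, and the detecting probability can approach $1$. For a state read into a quantum system the bound is Eq.~(\ref{quantum}), and for classical messages under the minimum-error test it is Eq.~(\ref{classical}). The optimum of task (ii) with both $g<1$ and a fixed finite $D$ is not determined here.

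\begin{thebibliography}{99}
\bibitem{BP} H. Bechmann-Pasquinucci, Int. J. Quantum Inf. \textbf{1}, 217 (2003).
\bibitem{GP} M. G. Genoni and M. G. A. Paris, Phys. Rev. A \textbf{71}, 052307 (2005).
\bibitem{Ban} K. Banaszek, Phys. Rev. Lett. \textbf{86}, 1366 (2001).
\bibitem{BD} K. Banaszek and I. Devetak, arXiv:quant-ph/0104008.
\bibitem{MF} L. Mi\v{s}ta, Jr. and J. Fiur\'a\v{s}ek, arXiv:quant-ph/0606112.
\bibitem{Sac} M. F. Sacchi, arXiv:quant-ph/0605158.
\bibitem{BDM} H. Bechmann-Pasquinucci, G. M. D'Ariano, and C. Macchiavello, Int. J. Quantum Inf. \textbf{3}, 435 (2005).
\bibitem{He05} G. P. He, Phys. Rev. A \textbf{71}, 054304 (2005).
\bibitem{Chau06} H. F. Chau, Phys. Lett. A \textbf{354}, 31 (2006).
\bibitem{Chau07} H. F. Chau, Phys. Rev. A \textbf{75}, 012327 (2007).
\bibitem{KK} S. Kimmel and S. Kolkowitz, \textit{No-go bounds for quantum seals}, arXiv:1802.10007.
\bibitem{Chau03} H. F. Chau, arXiv:quant-ph/0308146.
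\bibitem{SS} S. K. Singh and R. Srikanth, Phys. Scr. \textbf{71}, 433 (2005).
\bibitem{He09} G. P. He, \textit{Relationship between quantum repeating devices and quantum seals}, arXiv:0903.4979.
\bibitem{Cerf} N. J. Cerf, J. Mod. Opt. \textbf{47}, 187 (2000).
\bibitem{Aar} S. Aaronson, arXiv:quant-ph/0402095, Lemma 2.2 and its proof.
\bibitem{RLD} B. Regula, L. Lami, and N. Datta, arXiv:2501.12447.
\bibitem{BM} D. Bru\ss\ and C. Macchiavello, Phys. Lett. A \textbf{253}, 249 (1999).
\bibitem{HHH} M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. A \textbf{60}, 1888 (1999).
\bibitem{FFC} J. Fiur\'a\v{s}ek, R. Filip, and N. J. Cerf, Quantum Inf. Comput. \textbf{5}, 583 (2005).
\end{thebibliography}

\end{document}
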